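\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Ar}{\mathcal A}
\newcommand{\V}{\mathrm V}
\newcommand{\Ent}{\mathrm H}
\newcommand{\I}{\mathrm I}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pa}{\mathbf{Pa}}
\newcommand{\IDef}{\mathit{IDef}}
\newcommand{\QIMInc}{\mathrm{QIM}\mathit{Inc}}
\newcommand{\x}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\newcommand{\recall}[2]{\medskip\noindent\textbf{#1.} \emph{#2}}

\title{Mechanism Independence, One Outcome at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

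\begin{abstract}
We give a two-step proof of the theorem of Richardson, Peters, and Halpern that a distribution compatible with a set of independent mechanisms has non-positive information deficiency. First, the probability of an outcome is at most the product, over the mechanisms, of the probability that the mechanism agrees with that outcome. Second, we take logarithms and apply Gibbs' inequality. The proof works for every directed hypergraph, and uses no induction, no mutual information, and no entropy involving the noise. The same idea recovers the extension of the theorem to nearly compatible distributions, as well as the characterization of Bayesian networks by compatibility.
\end{abstract}

\section{Introduction}

A Bayesian network (BN) builds a distribution out of independent mechanisms, one for each variable. Because the mechanisms can be run in order, the probability of an outcome is a product with one factor per mechanism, and the joint entropy is a sum with one term per mechanism. When mechanisms form cycles or share their targets, there is no such order, and both identities can fail.

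\citet{qim} introduced \emph{QIM-compatibility} to describe the distributions that can arise in this general setting. Their central result about arbitrary structures \cite[Theorem~7]{qim} is that the entropy identity survives as an inequality. If a distribution $\mu(\X)$ is compatible with independent mechanisms $a\in\Ar$, with sources $S_a$ and targets $T_a$, then
\[
  \sum_{a\in\Ar}\Ent_\mu(T_a\mid S_a)\;\le\;\Ent_\mu(\X).
\]
Their proof, the only one we know of, tracks the information carried by the noise $U_a$ of each mechanism. It rewrites $\Ent(T_a\mid S_a)$ as $\I(U_a;T_a\mid S_a)$, enlarges this to $\I(U_a;\X)$, combines these terms using a superadditivity lemma proved by induction, and bounds the result by $\Ent(\X)$.

Our starting point is that the \emph{product} identity also survives as an inequality, for a more elementary reason. Let $q_a(t\mid s)$ be the probability that mechanism $a$ outputs $t$ when handed the fixed input $s$. An outcome $\x$ can occur only if every mechanism, handed its input from $\x$, returns its output from $\x$. These are independent events, so $\mu\le\prod_a q_a$ at every outcome. Therefore
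\[
  \Ent_\mu(\X)\;=\;\Ex_\mu\Big[\log\frac1\mu\Big]
  \;\ge\;\sum_{a\in\Ar}\Ex_\mu\Big[\log\frac1{q_a}\Big]
  \;\ge\;\sum_{a\in\Ar}\Ent_\mu(T_a\mid S_a),
\]
where the last step is Gibbs' inequality. This is the whole argument.

Each step has a precedent. In the econometrics of games with multiple equilibria, it is standard to bound the probability of an outcome by the probability that it is an equilibrium \citep{abj,ct}. \citet[Theorem~2]{koh} shows that, when the players' shocks are independent, the latter is a product over the players; our first step is that observation with mechanisms in place of players. Products of this form also appear in the work of \citet{fgv}, who characterize the cyclic causal models whose probability rule has a Markov factorization. As for the second step, \citet[Lemma~1]{ef} take logarithms of an exact cyclic factorization to obtain the corresponding entropy identity. What we contribute is the observation that these ideas together prove the theorem of \cite{qim}, along with the consequences drawn below. We use no result of \cite{qim}. Appendix~\ref{app:proofs} gives every proof in full.

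\section{QIM-Compatibility and a Pointwise Bound}

We begin by recalling the setting. Let $\X$ be a finite set of variables, each with a finite set of values. For $S\subseteq\X$, write $\V(S)$ for the joint values of $S$, and $\x[S]$ for the restriction to $S$ of an outcome $\x\in\V(\X)$. A \emph{hypergraph} on $\X$ is a finite set $\Ar$ of \emph{hyperarcs}, each $a\in\Ar$ having sources $S_a\subseteq\X$ and targets $T_a\subseteq\X$. These sets are unrestricted: they may be empty, overlap, or be repeated, and they need not cover $\X$.

\begin{defn}[\citet{qim}]\label{def:qim}
A distribution $\mu(\X)$ is \emph{QIM-compatible} with $\Ar$, written $\mu\models\Diamond\Ar$, if there is a joint distribution $\bar\mu$ of $\X$ and noise variables $\U=\{U_a\}_{a\in\Ar}$ such that
\begin{enumerate}
\item[(a)] $\bar\mu$ has marginal $\mu$ on $\X$;
\item[(b)] the $U_a$ are mutually independent under $\bar\mu$; and
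\item[(c)] for each $a\in\Ar$, some function $f_a:\V(S_a)\times\V(U_a)\to\V(T_a)$ satisfies $T_a=f_a(S_a,U_a)$ with probability 1.
\end{enumerate}
Such a $\bar\mu$ is called a \emph{witness}.\footnote{In \cite{qim}, $\mu$ may also be given on a set of variables other than $\X$. Our results then apply to the marginal on $\X$ of any witness. Except in Theorem~\ref{thm:robust}, the noise may take values in arbitrary measurable spaces, with each $f_a$ measurable.}\hfill$\square$
\end{defn}

The difficulty in working with this definition is that $U_a$ may be correlated with $S_a$, and that the noise variables may become dependent once we condition on $\X$. We avoid both issues by never conditioning. Instead, we hold the input of each equation fixed, and define
\begin{equation}\label{eq:q}
  q_a(t\mid s):=\bar\mu\big(f_a(s,U_a)=t\big)
  \qquad\text{for } s\in\V(S_a),\ t\in\V(T_a).
\end{equation}
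For each $s$, this is the distribution of $f_a(s,U_a)$, so $q_a$ is a conditional probability distribution (cpd). In general it differs from $\mu(T_a\mid S_a)$.

\begin{lemma}\label{lem:point}
If $\bar\mu$ witnesses $\mu\models\Diamond\Ar$, then for every $\x\in\V(\X)$,
\[
  \mu(\x)\;\le\;Q(\x):=\prod_{a\in\Ar}q_a\big(\x[T_a]\;\big|\;\x[S_a]\big).
\]
\end{lemma}

Intuitively, $Q(\x)$ is the probability that $\x$ \emph{solves} the equations, while $\mu(\x)$ is the probability that $\x$ is the solution that actually occurs. The bound can be used directly, without any information theory.

\begin{example}
Let $\mu$ be uniform on the four triples of bits $(X,Y,Z)$ with even parity. \citet{qim} use their entropy inequality to show that $\mu$ is not compatible with the cycle $X\to Y\to Z\to X$, and remark that a direct proof is difficult. Here is one. Across the four triples, each pair of variables takes each of its four values exactly once. So, if there were a witness, multiplying the four instances of Lemma~\ref{lem:point} would give
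\[
  4^{-4}\;\le\;\prod_{a\in\Ar}\ \prod_{s\in\{0,1\}}q_a(0\mid s)\,q_a(1\mid s)\;\le\;4^{-6},
\]
since $p(1-p)\le\frac14$ for all $p$.\hfill$\triangle$
\end{example}

For a directed acyclic graph (dag) $G$ on $\X$, let $\Ar_G$ have one hyperarc $\Pa(X)\to\{X\}$ for each variable $X$, where $\Pa(X)$ denotes its parents. In this case $Q$ sums to 1, which leaves no room for slack in Lemma~\ref{lem:point}. This observation gives both directions of another result of \citet{qim}.

\begin{theorem}[{\cite[Theorem~1]{qim}}]\label{thm:bn}
For a dag $G$, we have $\mu\models\Diamond\Ar_G$ if and only if $\mu$ satisfies the independencies of the BN with graph $G$.
\end{theorem}

\section{From the Pointwise Bound to Information Theory}

All logarithms are base 2. The \emph{information deficiency} of $\mu$ with respect to $\Ar$, which comes from the theory of probabilistic dependency graphs \citep{pdg}, is
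\[
  \IDef_{\Ar}(\mu):=-\Ent_\mu(\X)+\sum_{a\in\Ar}\Ent_\mu(T_a\mid S_a).
\]
To relate it to Lemma~\ref{lem:point}, we need one fact about entropy, \emph{Gibbs' inequality}: for every distribution $\mu$ and every cpd $q(T\mid S)$,
\begin{equation}\label{eq:gibbs}
  \Ent_\mu(T\mid S)\;\le\;\Ex_\mu\Big[\log\frac1{q(T\mid S)}\Big].
\end{equation}
That is, no table predicts $T$ from $S$ better than the true conditional distribution does. This is why it does not matter that $q_a$ differs from $\mu(T_a\mid S_a)$.

\subsection{The Main Theorem}

Taking logarithms in Lemma~\ref{lem:point}, averaging, and applying \eqref{eq:gibbs} to each hyperarc gives the result we are after.

\begin{theorem}[{\cite[Theorem~7]{qim}}]\label{thm:main}
For every hypergraph $\Ar$, if $\mu\models\Diamond\Ar$, then $\IDef_{\Ar}(\mu)\le0$.
\end{theorem}

Something is lost in the averaging. As the next example shows, the existence of cpds satisfying the pointwise bound is a strictly stronger condition than $\IDef_{\Ar}(\mu)\le 0$.

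\begin{example}
Let $\Ar$ consist of two parallel hyperarcs from $X$ to $Y$, and let $\mu(X,Y)$ be uniform on $\{(0,0),(0,1),(1,0)\}$. Then $\IDef_{\Ar}(\mu)=\frac43-\log3<0$, so $\mu$ passes the test of Theorem~\ref{thm:main}. But applying Lemma~\ref{lem:point} at $(0,0)$ and $(0,1)$ would give
\[
  \tfrac19\;\le\;q_1(0\mid0)\,q_1(1\mid0)\cdot q_2(0\mid0)\,q_2(1\mid0)\;\le\;\tfrac1{16}.
\]
Hence $\mu$ is not compatible with $\Ar$.\hfill$\triangle$
\end{example}

\subsection{Nearly Compatible Distributions}

There are two natural senses in which a distribution can be nearly compatible with $\Ar$, and the argument handles both. First, it may be close to a compatible distribution in relative entropy $D(\cdot\,\|\,\cdot)$. Because Lemma~\ref{lem:point} holds at every outcome, we are free to average it against any distribution we like.

\begin{prop}\label{prop:kl}
If $\mu\models\Diamond\Ar$, then $\IDef_{\Ar}(\rho)\le D(\rho\,\|\,\mu)$ for every distribution $\rho(\X)$.
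\end{prop}

Thus a positive information deficiency is a lower bound on the relative entropy to \emph{every} compatible distribution.

Second, a distribution may have an approximate witness. For a distribution $\nu(\X,\U)$ with finite-valued noise, let
\[
  \Delta(\nu):=-\Ent_\nu(\U)+\sum_{a\in\Ar}\Ent_\nu(U_a)+\sum_{a\in\Ar}\Ent_\nu(T_a\mid S_a,U_a),
\]
which measures how badly $\nu$ violates (b) and (c) of Definition~\ref{def:qim}. \citet{qim} define $\QIMInc_{\Ar}(\mu)$ to be the infimum of $\Delta(\nu)$ over all extensions $\nu$ of $\mu$, and strengthen Theorem~\ref{thm:main} as follows.

\begin{theorem}[{the lower bound in \cite[Theorem~9(a)]{qim}}]\label{thm:robust}
For all $\mu$ and $\Ar$, we have $\IDef_{\Ar}(\mu)\le\QIMInc_{\Ar}(\mu)$.
\end{theorem}

Our proof has the same two steps as before. The only change is that the pointwise bound acquires a correction factor, which costs at most $\Delta(\nu)$ bits on average.

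\section{Discussion and Conclusions}

We have seen that the entropy inequality for independent mechanisms is the average of an inequality between probabilities. Independence is used once, to multiply the probabilities of one event per mechanism. The shape of the hypergraph is never used, which explains why cycles and shared targets cause no trouble.

The pointwise bound does not characterize compatibility. One of the counterexamples that \citet{qim} give to the converse of Theorem~\ref{thm:main} applies here too. Let $X=Y$ be a fair bit, let $Z$ be an independent fair bit, and let $\Ar=\{\emptyset\to X,\ \emptyset\to Y\}$. Uniform tables satisfy the bound on $\X=\{X,Y,Z\}$, although compatibility would make $X$ and $Y$ independent. The problem of deciding compatibility efficiently, raised in \cite{qim}, is therefore not settled by our results.

\appendix
\section{Proofs}\label{app:proofs}

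For completeness, we first recall why \eqref{eq:gibbs} holds. If $q$ vanishes somewhere on the support of $\mu$, the right side is infinite. Otherwise, by concavity of the logarithm,
\[
  \Ex_\mu\Big[\log\frac{q(T\mid S)}{\mu(T\mid S)}\Big]
  \;\le\;\log\sum_{s,t\,:\,\mu(s,t)>0}\mu(s)\,q(t\mid s)\;\le\;0 .
\]

\subsection{Proof of the Main Theorem}

\recall{Lemma~\ref{lem:point}}{If $\bar\mu$ witnesses $\mu\models\Diamond\Ar$, then $\mu(\x)\le Q(\x)$ for every $\x\in\V(\X)$.}

\begin{proof}
Fix $\x$, and let $E_a$ be the event that $f_a(\x[S_a],U_a)=\x[T_a]$. By condition (c), the event $\X=\x$ implies every $E_a$, up to a set of probability zero. Since $\x$ is fixed, $E_a$ depends only on $U_a$, so by condition (b) these events are mutually independent. Hence
\[
  \mu(\x)=\bar\mu(\X=\x)\;\le\;\bar\mu\Big(\bigcap_{a\in\Ar}E_a\Big)=\prod_{a\in\Ar}\bar\mu(E_a)=Q(\x).\qedhere
\]
\end{proof}

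\recall{Theorem~\ref{thm:main}}{If $\mu\models\Diamond\Ar$, then $\IDef_{\Ar}(\mu)\le0$.}

\begin{proof}
By Lemma~\ref{lem:point} and then \eqref{eq:gibbs},
\[
  \Ent_\mu(\X)=\Ex_\mu\Big[\log\frac1{\mu(\X)}\Big]
  \;\ge\;\sum_{a\in\Ar}\Ex_\mu\Big[\log\frac1{q_a(T_a\mid S_a)}\Big]
  \;\ge\;\sum_{a\in\Ar}\Ent_\mu(T_a\mid S_a).\qedhere
\]
\end{proof}

\subsection{Results on Bayesian Networks}

We use the standard fact that $\mu$ satisfies the independencies of the BN with graph $G$ if and only if $\mu=\prod_{X\in\X}p_X(X\mid\Pa(X))$ for some cpds $p_X$ \citep[Theorems~3.1 and~3.2]{kf}.

\recall{Theorem~\ref{thm:bn}}{For a dag $G$, we have $\mu\models\Diamond\Ar_G$ if and only if $\mu$ satisfies the independencies of the BN with graph $G$.}

\begin{proof}
($\Longrightarrow$). By Lemma~\ref{lem:point}, $\mu\le Q=\prod_X q_X(X\mid\Pa(X))$. Summing out the variables in reverse topological order shows that $Q$ has total mass 1. So does $\mu$, and hence $\mu=Q$.

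($\Longleftarrow$). Suppose $\mu=\prod_X p_X(X\mid\Pa(X))$. As in \cite{qim}, let $U_X$ be a random function from $\V(\Pa(X))$ to $\V(X)$, with all the values $U_X(s)\sim p_X(\cdot\mid s)$ drawn independently. Set $X:=U_X(\Pa(X))$ in topological order, and let $\mu'$ be the resulting distribution of $\X$. By construction, we have a witness for $\mu'\models\Diamond\Ar_G$ in which $q_X=p_X$. Lemma~\ref{lem:point} gives $\mu'\le\mu$, and both have total mass 1, so $\mu'=\mu$.
\end{proof}

\subsection{Results on Nearly Compatible Distributions}

\recall{Proposition~\ref{prop:kl}}{If $\mu\models\Diamond\Ar$, then $\IDef_{\Ar}(\rho)\le D(\rho\,\|\,\mu)$ for every $\rho(\X)$.}

\begin{proof}
We may assume that $D(\rho\,\|\,\mu)$ is finite. By Lemma~\ref{lem:point} for $\mu$ and then \eqref{eq:gibbs} for $\rho$,
\[
  \Ent_\rho(\X)+D(\rho\,\|\,\mu)=\Ex_\rho\Big[\log\frac1{\mu(\X)}\Big]
  \;\ge\;\Ex_\rho\Big[\log\frac1{Q(\X)}\Big]
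  \;\ge\;\sum_{a\in\Ar}\Ent_\rho(T_a\mid S_a).\qedhere
\]
\end{proof}

\recall{Theorem~\ref{thm:robust}}{For all $\mu$ and $\Ar$, we have $\IDef_{\Ar}(\mu)\le\QIMInc_{\Ar}(\mu)$.}

\begin{proof}
Let $\nu(\X,\U)$ be any extension of $\mu$ with finite-valued noise. For each $a$, fix a cpd $\nu(T_a\mid S_a,U_a)$, chosen arbitrarily where the conditioning event has probability zero. In place of \eqref{eq:q}, define the cpd
\[
  q_a(t\mid s):=\sum_{u_a}\nu(u_a)\,\nu(t\mid s,u_a),
\]
and let $Q$ be the product of these cpds, as before. Also let
\[
  w(\x,\uu):=\prod_{a\in\Ar}\nu(u_a)\,\nu\big(\x[T_a]\;\big|\;\x[S_a],u_a\big),
  \qquad\text{so that}\qquad
  \sum_{\uu}w(\x,\uu)=Q(\x).
\]
The ratio $R:=w(\x,\uu)/\nu(\uu)$ is positive on the support of $\nu$, and expanding its logarithm gives $\Ex_\nu[\log R]=-\Delta(\nu)$. Since $\nu(\x,\uu)\le\nu(\uu)$, every $\x$ with $\mu(\x)>0$ satisfies
\[
  \mu(\x)\;\Ex_\nu[R\mid\X=\x]
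  =\sum_{\uu\,:\,\nu(\x,\uu)>0}\frac{\nu(\x,\uu)}{\nu(\uu)}\,w(\x,\uu)\;\le\;Q(\x).
\]
By concavity of the logarithm, $\log\mu(\x)+\Ex_\nu[\log R\mid\X=\x]\le\log Q(\x)$. Averaging over $\x\sim\mu$ and applying \eqref{eq:gibbs}, we find that
\[
  -\Ent_\mu(\X)-\Delta(\nu)\;\le\;\Ex_\mu[\log Q(\X)]\;\le\;-\sum_{a\in\Ar}\Ent_\mu(T_a\mid S_a).
\]
Thus $\IDef_{\Ar}(\mu)\le\Delta(\nu)$. Taking the infimum over $\nu$ completes the proof.
\end{proof}

\end{document}
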